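\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Mon}{Mon}

\title[A maximum principle for $A$-hypergeometric monodromy]{The Zariski theorem for $A$-hypergeometric systems via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
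We give a short proof of the theorem of Forsg{\aa}rd and Matusevich that face saturation preserves nonresonant $A$-hypergeometric monodromy. The underlying Zariski-type theorem is derived from the maximum principle, and no interior point is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

The subject of this article is the way in which $A$-hypergeometric monodromy depends on $A$. To a finite collection $A\subset\Z^{1+n}$ of characters and a parameter $\beta\in\C^{1+n}$, Gel'fand, Kapranov and Zelevinsky \cite{GKZ89} attach a system of differential equations on $\C^A$. Its solutions form a local system on $U_A=\C^A\setminus V_A$, where $V_A$ is the zero set of the principal $A$-determinant. Beukers' method \cite{Beu16} for computing the monodromy works best for small collections, so it is useful to know which characters may be discarded.

Discarding characters means cutting $U_A$ with a coordinate subspace. Such a subspace is far from generic, and the classical theorems on linear sections \cite{HL73,Zar37} say nothing about it. Forsg{\aa}rd and Matusevich \cite{FM20} identified the relevant combinatorial condition. For each face $\Gamma$ of the polytope $N=\conv(A)$, adjoin to $A$ those points in the relative interior of $\Gamma$ that are integer combinations of $A\cap\Gamma$. The result is the \emph{face saturation} $A^s$.

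\begin{theorem}
\label{thm:Pi1}
Let $A\subset B\subset A^s$ and $x\in U_A$. Then the inclusion $y\mapsto(y,0)$ induces a surjection
\[
\pi_1(U_A,x)\rightarrow\pi_1\big(U_B,(x,0)\big).
\]
\end{theorem}

This has the following consequence for monodromy groups.

\begin{theorem}
\label{thm:Mon}
Let $A\subset B\subset A^s$ and $x\in U_A$. If $\beta$ is nonresonant (Definition~\ref{def:nonresonant}), then restriction of solutions induces an isomorphism
\[
\Mon_{(x,0)}(B,\beta)\simeq\Mon_x(A,\beta).
\]
\end{theorem}

Theorems~1.1 and~1.2 of \cite{FM20} are the case in which $B=A^s$ and some element of $A$ is interior to $N$. The variants there for partial face saturations are also covered. Whether the interior point can be dropped from the first theorem is asked in \cite[\S4]{FM20}, where the case $n\leq2$ is treated. The case $n=1$ is essentially a theorem of Esterov and Lang \cite{EL21}.

The only earlier argument in general dimension that we know is that of \cite{FM20}. It extends a theorem of Bessis \cite{Bes01}, and checks the hypotheses using the prime factorization of the principal $A$-determinant, subdiagram volumes and secondary polytopes. It then compares solutions using Nilsson series and regular holonomicity. We use none of these tools. We also avoid one step of that argument which appears to be incomplete; see Remark~\ref{rem:FM}.

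Our proof of Theorem~\ref{thm:Pi1} rests on Puiseux expansions and the maximum principle. Adjoin one character, with coefficient $t$, and suppose that surjectivity fails. Let $R(y)$ be the radius of the largest disc in the $t$-line over $y$ that contributes no new loops. Then $\log R$ is superharmonic, which forces $R$ to vanish along some hypersurface. The linear relations among the characters give an upper and a lower bound for the order of vanishing, and the two bounds are incompatible.

Several ingredients are borrowed. Adjoining one character at a time, and comparing solutions by restriction, is the plan of \cite{FM20}. Fibering by lines is Zariski's method. Passing to the covering defined by the image of a fundamental group is standard in weak Lefschetz theory \cite{NR98,Nor83}, and $R$ is a topological analogue of the Hartogs radius \cite{Har06}.

\subsection*{Outline.}
Section~\ref{sec:Prelim} describes $V_A$. Section~\ref{sec:Pi1} constructs $R$ for an arbitrary homogeneous polynomial. Theorem~\ref{thm:Pi1} is proved in Section~\ref{sec:Sat}, and Theorem~\ref{thm:Mon} in Section~\ref{sec:Mon}. Section~\ref{sec:Curves} traces the argument in a small example.

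\section{Preliminaries}
\label{sec:Prelim}

As usual, $A$ spans $\R^{1+n}$ and is quasi-homogeneous: there is a linear form $h$ with $h(\alpha)=1$ for all $\alpha\in A$. We write $\N_A$ and $\Z_A$ for the monoid and the group generated by $A$, and $Aw=\sum_\alpha w_\alpha\alpha$. The coordinates on $\C^A$ are $y_\alpha$, and $\del_\alpha=\del/\del y_\alpha$. An irreducible hypersurface is always given by an irreducible equation.

The projective toric variety $X_A$ is the closure of the set of points $[z^\alpha]_{\alpha\in A}$ with $z\in(\C^*)^{1+n}$. It consists of finitely many torus orbits, and its points $\xi$ satisfy
\begin{equation}
\label{eqn:toric}
\xi^w=\xi^{w'}\qquad\text{for all } w,w'\in\N^A \text{ with } Aw=Aw'.
\end{equation}
Call $\xi\in X_A$ a \emph{singular point} of $y\in\C^A$ if
\begin{equation}
\label{eqn:singular}
\sum_{\alpha\in A}y_\alpha\,\xi_\alpha\,\alpha=0.
\end{equation}
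The principal $A$-determinant $E_A$ is the resultant of these $1+n$ linear equations on $X_A$. It is a nonzero homogeneous polynomial, and its zero set $V_A$ consists of those $y$ that have a singular point; see \cite[Ch.~10, \S1]{GKZ94} or \cite[Prop.~1.1]{SV22}. The next lemma is a form of the classical biduality theorem.

\begin{lemma}
\label{lem:conormal}
Let $D=\{p=0\}$ be an irreducible component of\/ $V_A$. A general $y\in D$ has exactly one singular point, namely $dp(y)=[\del_\alpha p(y)]_{\alpha\in A}$.
\end{lemma}

\begin{proof}
Consider the pairs $(y,\xi)$ with $y\in D$ that satisfy \eqref{eqn:singular}. Divide them into finitely many smooth varieties, on each of which $\xi$ stays in one orbit. By generic smoothness, any singular point of a general $y$ extends to a holomorphic family $\xi_\alpha=z(y)^\alpha\xi_\alpha^0$ of singular points over a neighborhood in $D$. Then \eqref{eqn:singular} gives $\sum y_\alpha\,d\xi_\alpha=0$ and, on applying $h$, also $\sum y_\alpha\xi_\alpha=0$. Hence $\sum\xi_\alpha\,dy_\alpha=0$ on $D$.
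\end{proof}

\section{Fundamental Groups}
\label{sec:Pi1}

The collection $A$ plays no role in this section. Let $W\subset\C^k$ be an algebraic hypersurface. Consider a multivalued algebraic function, possibly reducible, whose branches $c$ are holomorphic and nowhere zero outside $W$.

\begin{definition}
A \emph{radius function} is a function $R\colon\C^k\setminus W\to(0,\infty)$ which, near each point, is the minimum of $|c|$ over some nonempty set of branches.
\end{definition}

Let $D=\{p_D=0\}$ be a component of $W$. Near a point of $D$ at which $W$ is smooth, use $p_D$ as one of the coordinates. Each branch has a Puiseux expansion
\begin{equation}
\label{eqn:Puiseux}
c=p_D^{\,r}\,\rho,\qquad r\in\Q,
\end{equation}
where $\rho$ is holomorphic in some $p_D^{1/e}$ and the other coordinates, and is not identically zero on $D$. Since $\rho$ has no zeros off $D$, it has none at all. We write $\ord$ for the least exponent in a Puiseux expansion, so that $\ord c=r$.

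Branches of different orders have different absolute values near $D$. A radius function $R$ is continuous, so near our point it uses only branches of a single order $r_D$. In particular, $R/|p_D|^{r_D}$ lies between positive constants there. The number $r_D$ does not depend on the point, because the smooth points of $W$ on $D$ form a connected set. We call it the \emph{order} of $R$ along $D$. These orders control $R$ even at the singular points of $W$.

\begin{lemma}
\label{lem:lower}
Let $R$ be a radius function. Near any $y_0\in\C^k$ there is a constant $C>0$ such that
\[
R\geq C\prod_D|p_D|^{r_D},
\]
where $D$ ranges over the components of\/ $W$.
\end{lemma}

\begin{proof}
Put $\varphi=\sum_Dr_D\log|p_D|-\log R$. Outside $W$ this is locally a maximum of pluriharmonic functions, and it is bounded near each smooth point of $W$. A general line in a given direction meets $W$ in finitely many points, all smooth, so $\varphi$ extends to a subharmonic function on that line.

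Choose a disc centered at $y_0$, in a complex line, whose boundary misses $W$. Then $\varphi$ has an upper bound in a neighborhood of this boundary. The maximum principle on translates of the disc gives the same bound at general points near $y_0$. By continuity it holds at all nearby points outside $W$.
\end{proof}

Now let $P(y,t)$ be a homogeneous polynomial on $\C^k\times\C$ with $P(y,0)\not\equiv0$. Let $V$ be its zero set, $U$ the complement of $V$, and $U_0=U\cap\{t=0\}$. Choose a conical hypersurface $W\subset\C^k$ outside of which the distinct roots $t=c(y)$ of $P$ are constant in number, holomorphic and nonzero. We say that $V$ is \emph{transversal} at $y_0\in\C^k$ if, near $(y_0,0)$, it is either empty or a smooth hypersurface transversal to $\{t=0\}$.

\begin{proposition}
\label{prop:radius}
Suppose that $\pi_1(U_0)\to\pi_1(U)$ is not surjective. Then the roots of $P$ admit a radius function $R$ such that
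\begin{enumerate}
\item $r_D>0$ for at least one component $D$ of\/ $W$, and
\item if $r_D>0$, then $V$ is not transversal at a general point of $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
The image of $\pi_1(U_0)$ defines a connected covering of $U$. It has more than one sheet, and it has a section $\sigma$ over $U_0$. For $y\notin W$, let $R(y)>0$ be the supremum of all $s$ such that $\sigma(y,0)$ extends to a section over the punctured disc $\{(y,t)\in U:|t|<s\}$.

We first check that $R(y)$ is finite. The space $U\setminus(W\times\C)$ is a bundle of punctured lines over $\C^k\setminus W$, with the section $t=0$, and its fundamental group surjects onto that of $U$. So $\pi_1(U,(y,0))$ is generated by loops in $U_0$ and loops in the line over $y$. If $R(y)=\infty$, then all these loops fix $\sigma(y,0)$, and the covering has only one sheet.

Next fix $y_0\notin W$, and take $0<s<R(y_0)$ such that no root has $s\leq|c(y_0)|<R(y_0)$. For each root with $|c(y_0)|=R(y_0)$, continue the section radially from the disc $|t|\leq s$ towards $c(y_0)$. Call $c$ \emph{obstructing} if this continuation is not single-valued around $c(y_0)$. Some root is obstructing, as otherwise the section would extend past the radius $R(y_0)$. When $y$ moves near $y_0$, the punctured disc $|t|\leq s$ and the disjoint radial segments move by an isotopy. Hence the section over this disc persists, and the same roots obstruct. Thus $R(y)$ is the minimum of $|c(y)|$ over the obstructing roots, and $R$ is a radius function.

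The roots are homogeneous of degree one, so $R(\varepsilon y)\to0$ as $\varepsilon\to0$. Lemma~\ref{lem:lower}, applied at the origin, now gives (1).

If $V$ is transversal at $y_0$, then $(y_0,0)$ has a neighborhood $O$ such that $O\cap U$ deformation retracts onto $O\cap U_0$. So $\sigma$ extends over $O\cap U$, and $R$ is bounded away from zero near $y_0$. This gives (2).
\end{proof}

\section{Saturations}
\label{sec:Sat}

Let $\omega\notin A$ be a character with $h(\omega)=1$, and assume that for some subset $S\subset A$ we can write
\begin{equation}
\label{eqn:omega}
\omega=\sum_{\alpha\in S}\lambda_\alpha\alpha=\sum_{\alpha\in S}m_\alpha\alpha,
\qquad\lambda_\alpha\in\Q_{>0},\quad m_\alpha\in\Z.
\end{equation}
This is the only property of the points of $A^s$ that we need. Note that $\sum\lambda_\alpha=\sum m_\alpha=1$. Put $B=A\cup\{\omega\}$ and $t=y_\omega$.

By \eqref{eqn:toric}, the points of $X_B$ satisfy $|\xi_\omega|=\prod_{\alpha\in S}|\xi_\alpha|^{\lambda_\alpha}$, and also $\xi_\omega=\xi^m$ if this product is nonzero. So forgetting $\xi_\omega$ defines a map $X_B\to X_A$, which is onto by compactness. It follows that $V_B\cap\{t=0\}=V_A$, and Section~\ref{sec:Pi1} applies to $P=E_B$, with $U=U_B$ and $U_0=U_A$.

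\begin{lemma}
\label{lem:transversal}
Let $D=\{p=0\}\subset\C^A$ be an irreducible hypersurface. If $p$ involves $y_\alpha$ for every $\alpha\in S$, then $V_B$ is transversal at a general point $y_0\in D$.
\end{lemma}

\begin{proof}
We may assume that $D\subset V_A$. The only singular point of $y_0$ is $dp(y_0)$, and its coordinates indexed by $S$ are nonzero. For $\xi$ near $dp(y_0)$, define $\mu(\xi)\in\C^A$ by $\mu_\alpha=m_\alpha\xi^m/\xi_\alpha$ for $\alpha\in S$, and $\mu_\alpha=0$ otherwise. Then $\sum\mu_\alpha\xi_\alpha\alpha=\xi^m\omega$. Hence $[\xi:\xi^m]$ is a singular point of $(y,t)$ if and only if $\xi$ is a singular point of $y'=y+t\mu(\xi)$.

If $(y,t)$ is close to $(y_0,0)$, then by compactness all its singular points have the form $[\xi:\xi^m]$ with $\xi$ near $dp(y_0)$. By Lemma~\ref{lem:conormal}, the condition on $y'$ says that $y'\in D$ and $\xi=dp(y')$. So $V_B$ is locally the image of $D\times\C$ under
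\[
(y',t)\mapsto\big(y'-t\mu(dp(y')),\,t\big).
\]
This map is a local biholomorphism at $(y_0,0)$, and it preserves $t$.
\end{proof}

The graph of a root $t=c(y)$ of $E_B$ is open in $V_B$. By Lemma~\ref{lem:conormal}, the point with coordinates $\xi_\alpha=-\del_\alpha c$ and $\xi_\omega=1$ lies on $X_B$, and
\begin{equation}
\label{eqn:Euler}
\sum_{\alpha\in A}y_\alpha\,(\del_\alpha c)\,\alpha=c\,\omega.
\end{equation}
In particular, $\del_\alpha c\neq0$ for $\alpha\in S$. Suppose that the $\del_\alpha c$ are expanded as Puiseux series in some parameter. By \eqref{eqn:toric}, the orders of the nonzero coordinates of $\xi$ obey every linear relation among the corresponding characters. So there is a linear form $\ell$ with $\ell(\omega)=0$ and with $\ell(\alpha)=\ord\del_\alpha c$ whenever $\del_\alpha c\not\equiv0$. Applying $\ell$ to \eqref{eqn:omega} gives
\begin{equation}
\label{eqn:orders}
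\sum_{\alpha\in S}\lambda_\alpha\ord\del_\alpha c=0
\qquad\text{and}\qquad
\sum_{\alpha\in S}m_\alpha\ord\del_\alpha c=0.
\end{equation}

\begin{proposition}
\label{prop:step}
Under the assumption \eqref{eqn:omega}, the map $\pi_1(U_A)\to\pi_1(U_B)$ is surjective.
\end{proposition}

\begin{proof}
Suppose not, and let $R$ be as in Proposition~\ref{prop:radius}. Among the components of $W$ along which $R$ has positive order, choose $D=\{p=0\}$ so that the set $F\subset A$ indexing the variables of $p$ is maximal under inclusion. Write $y=(u,v)\in\C^F\times\C^{A\setminus F}$, and put
\[
r=r_D>0,\qquad\kappa=\sum_{\alpha\in S\cap F}\lambda_\alpha.
\]
By Lemma~\ref{lem:transversal} we have $S\not\subset F$, so $\kappa<1$. We show that both $r<\kappa$ and $r\geq\kappa$.

\smallskip
\emph{Step 1: $r<\kappa$.}
Let $c=p^r\rho$ be any root of order $r$ along $D$. Since $p$ involves exactly the variables $u$,
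\[
\ord\del_\alpha c=r-1\quad(\alpha\in F),\qquad
\ord\del_\alpha c\geq r\quad(\alpha\notin F).
\]
The first equation in \eqref{eqn:orders} gives $r\leq\kappa$. If equality holds, then $\ord\del_\alpha c\in\{r-1,r\}$ for all $\alpha\in S$, and the second equation gives $r\in\Z$. This is impossible, as $0<r\leq\kappa<1$.

\smallskip
\emph{Step 2: for each such root, $\rho|_D$ is homogeneous of degree $1-r$ in $v$.}
Apply the linear form $\ell+(1-r)h$ to \eqref{eqn:Euler}. It vanishes on $F$, so after division by $p^r$ we obtain
\[
\sum_{\alpha\notin F}\big(\ell(\alpha)+1-r\big)\,y_\alpha\del_\alpha\rho=(1-r)\rho.
\]
Here $\del_\alpha\rho=p^{-r}\del_\alpha c$ vanishes on $D$ unless $\ell(\alpha)=r$. Hence $\sum_{\alpha\notin F}y_\alpha\del_\alpha\rho=(1-r)\rho$ on $D$, as claimed.

\smallskip
\emph{Step 3: $r\geq\kappa$.}
Introduce one more variable $\delta$. Then $R(u,\delta v)$ is a radius function in $(u,v,\delta)$, for the branches $c(u,\delta v)$. Let $q$ be its order along $\delta=0$, and differentiate a branch of order $q$ with respect to $u$ and $v$. We find that $(\del_\alpha c)(u,\delta v)$ has order at least $q$ for $\alpha\in F$, and at least $q-1$ for $\alpha\notin F$. So \eqref{eqn:orders} gives
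\begin{equation}
\label{eqn:q}
q\leq1-\kappa.
\end{equation}

The map $(u,v,\delta)\mapsto(u,\delta v,\delta)$ is an automorphism where $\delta\neq0$. So the remaining hypersurfaces along which $R(u,\delta v)$ has positive order come from the components $D'=\{p'=0\}$ with $r_{D'}>0$, and the orders are unchanged. Their equations are $p'(u,\delta v)$, divided by the largest possible power of $\delta$. At $\delta=0$, such an equation becomes the part $p'_0$ of $p'$ of lowest degree in $v$.

If $p$ divides $p'_0$, then $p'$ involves all the variables $u$. By the maximality of $F$ it involves no others, so $p'=p'_0$ and $D'=D$. Therefore, for general $(u_0,v_0)\in D$, the only hypersurfaces of positive order through $(u_0,v_0,0)$ are $p=0$ and $\delta=0$. Near this point, Lemma~\ref{lem:lower} yields
\begin{equation}
\label{eqn:bound}
R(u,\delta v)\geq C\,|p(u)|^r\,|\delta|^q,\qquad C>0.
\end{equation}

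For all but finitely many $\delta$, the point $(u_0,\delta v_0)\in D$ is a smooth point of $W$. Let $M(\delta)$ be the largest value of $|\rho(u_0,\delta v_0)|$ among the roots $p^r\rho$ of order $r$ there. By Step~2, the quotient $M(\delta)/|\delta|^{1-r}$ is locally constant, and hence constant. Divide \eqref{eqn:bound} by $|p(u)|^r$ and let $(u,v)\to(u_0,v_0)$. This gives $M(\delta)\geq C|\delta|^q$ for small $\delta\neq0$. Thus $1-r\leq q$, and \eqref{eqn:q} gives $r\geq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pi1}]
Each $\omega\in A^s\setminus A$ lies in the relative interior of a face $\Gamma$ and in the group $\Z_{A\cap\Gamma}$. So it satisfies \eqref{eqn:omega} with $S=A\cap\Gamma$, and it continues to do so after other characters have been adjoined to $A$. Adjoin the elements of $B\setminus A$ one by one, and apply Proposition~\ref{prop:step} each time. The base point is immaterial, since $U_A$ is connected.
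\end{proof}

\begin{remark}
\label{rem:FM}
The argument in \cite{FM20} uses lines in the direction of an auxiliary character. The last paragraph of the proof of \cite[Prop.~3.4]{FM20} uses that every face containing the new character contains the auxiliary one, whereas the hypothesis provides the converse. Both statements hold if the two characters are interior to the same face. The first fails if the auxiliary character is interior to $N$ and the new one lies on the boundary.

This boundary case contains the whole problem. After rescaling, any collection $A$ is the part lying on a facet of some collection $A'$ that has an interior point. The coordinate projection $U_{(A')^s}\to U_{A^s}$ is surjective on fundamental groups, because its source is Zariski open in the product of $U_{A^s}$ with a vector space. Its restriction to $U_{A'}$ takes values in $U_A$. So Theorem~\ref{thm:Pi1} for $A'\subset(A')^s$ implies Theorem~\ref{thm:Pi1} for $A\subset A^s$.
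\end{remark}

\section{Monodromy}
\label{sec:Mon}

The $A$-hypergeometric system with parameter $\beta$ consists of the equations
\[
\sum_{\alpha\in A}y_\alpha(\del_\alpha\Phi)\,\alpha=\Phi\,\beta,
\qquad
\del^w\Phi=\del^{w'}\Phi\quad(w,w'\in\N^A,\ Aw=Aw').
\]
Let $\Sol_x(A,\beta)$ be its space of holomorphic solution germs at $x$. Note that $\del^w$ maps $\Sol_x(A,\beta)$ to $\Sol_x(A,\beta-Aw)$.

\begin{definition}
\label{def:nonresonant}
The parameter $\beta$ is \emph{nonresonant} if $\beta+\Z_A$ does not meet the complex span of any facet of the cone generated by $A$.
\end{definition}

The definition in \cite{FM20} has $\Z^{1+n}$ in place of $\Z_A$, and so implies this one. We use two standard facts \cite{Ado94,GKZ89}. First, the spaces $\Sol_x(A,\beta)$ form a local system on $U_A$; its monodromy group is $\Mon_x(A,\beta)$. Second, for nonresonant $\beta$ its rank is the normalized volume of $N$ with respect to $\Z_A$.

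The next lemma is part of a known contiguity theorem (see \cite[Lem.~5.5]{FM20} and the reference there). We include a direct proof.

\begin{lemma}
\label{lem:injective}
If $\beta$ is nonresonant, then no derivative $\del^w\Phi$ of a nonzero $\Phi\in\Sol_x(A,\beta)$ is zero.
\end{lemma}

\begin{proof}
Among the nonzero derivatives of $\Phi$, choose $\Psi=\del^{w_0}\Phi$ so that the ideal of $\C[\del]$ generated by the monomials annihilating $\Psi$ is maximal. The function $\del^w\Psi$ depends only on $Aw$; put $L=\{Aw:\del^w\Psi\neq0\}$. By maximality, every nonzero derivative of $\Psi$ is annihilated by the same monomials as $\Psi$. So a sum of two elements of $\N_A$ lies in $L$ if and only if both summands do. That is, $L$ is a face of $\N_A$.

The equation $\sum_\alpha y_\alpha(\del_\alpha\Psi)\,\alpha=\Psi\,(\beta-Aw_0)$ shows that $\beta-Aw_0$ lies in the span of $L$. Since $\beta$ is nonresonant, $L=\N_A$, and the lemma follows.
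\end{proof}

For generic $x$, the following statement is contained in \cite[Thm.~5.4]{FM20}. There surjectivity is proved by constructing series solutions. Injectivity is quicker.

\begin{proposition}
\label{prop:restriction}
Let $B=A\cup\{\omega\}$ with $\omega\in(N\cap\Z_A)\setminus A$, let $x\in U_A$ with $(x,0)\in U_B$, and let $\beta$ be nonresonant. Then setting $t=y_\omega$ equal to zero is an isomorphism $\Sol_{(x,0)}(B,\beta)\to\Sol_x(A,\beta)$.
\end{proposition}

\begin{proof}
Let $\Phi\in\Sol_{(x,0)}(B,\beta)$, and put $\Phi_j=(\del_t^j\Phi)|_{t=0}$. The equations for $\Phi$ show that $\Phi_j\in\Sol_x(A,\beta-j\omega)$, and the parameter $\beta-j\omega$ is again nonresonant. Choose $w,w'\in\N^A$ with $\omega+Aw=Aw'$. Then
\[
\del^w\Phi_{j+1}=\del^{w'}\Phi_j.
\]
If $\Phi_0=0$, then Lemma~\ref{lem:injective} gives $\Phi_j=0$ for all $j$, so $\Phi=0$. Thus restriction is injective. The two spaces have the same dimension, since $A$ and $B$ have the same convex hull and generate the same group.
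\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mon}]
Apply Proposition~\ref{prop:restriction} once for each element of $B\setminus A$. Restriction commutes with analytic continuation along loops in $U_A$. Hence the monodromy representation for $A$ is isomorphic to the composite of the one for $B$ with $\pi_1(U_A,x)\to\pi_1(U_B,(x,0))$. By Theorem~\ref{thm:Pi1}, the two representations have the same image.
\end{proof}

\section{Monomial Curves}
\label{sec:Curves}

Let $n=1$, and identify the character $(1,a)$ with the exponent $a$. Suppose that $\{0,d\}\subset A\subset\{0,\dots,d\}$ and $\gcd(A)=1$. Then $A^s=\{0,\dots,d\}$, and $U_{A^s}$ is the product of $\C^*$ with the space of $d$-element subsets of $\C^*$. So Theorem~\ref{thm:Pi1} shows that every braid on $d$ strands in $\C^*$ is traced out by the zeros of a loop of polynomials supported on $A$. This recovers \cite[Thm.~1]{EL21}; see also \cite[\S6]{FM20}.

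\begin{example}
Take $A=\{0,2,3\}$ and $\omega=1$. The roots $t=c(y)$ are those of the discriminant
\[
-4y_3t^3+y_2^2t^2+18y_0y_2y_3t-y_0(4y_2^3+27y_0y_3^2)
\]
of the cubic $y_0+tz+y_2z^2+y_3z^3$. Roots vanish along two hypersurfaces. Lemma~\ref{lem:transversal} applies to $4y_2^3+27y_0y_3^2=0$. So if surjectivity failed, $R$ would have positive order only along $y_0=0$, where two roots behave like $\pm2\sqrt{y_0y_2}$.

When $y_2$ and $y_3$ are multiplied by $\delta$, all three roots have order $1/3$ along $\delta=0$. The bound \eqref{eqn:bound} would then read $R\geq C|y_0|^{1/2}|\delta|^{1/3}$. For small $\delta$, this is incompatible with $R\sim2|y_0\delta y_2|^{1/2}$ as $y_0\to0$.
\end{example}

\end{document}
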